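\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[left=2.8cm,top=2.7cm,right=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{facts}[thm]{Facts}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Quadrics and threefolds of skew--symmetric matrices of constant rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Skew--symmetric matrices, constant rank, Pfaffian hypersurface, quadric threefold, binary quartics, Lam\'e equation}
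\subjclass[2020]{14M12, 14J60, 15A30, 14N05}

\begin{abstract}
We determine, for every $r$, the maximal dimension of a smooth quadric of skew--symmetric matrices of order $2r+2$ and constant rank $2r$, over an algebraically closed field of characteristic zero. It is $4$ if $r=1$, it is $2$ if $3$ divides the order, and it is $3$ in all other cases. We also show that the minimal degree of a threefold of such matrices is $\gcd(r+1,6)$ when this number is not $1$, and is at most $2$ otherwise. The threefolds are explicit. They come from a second order differential operator attached to a binary quartic, and on the quadric their kernels are stable $SL(2)$-equivariant bundles of rank two.
\end{abstract}

\maketitle

\section*{Introduction}

The skew--symmetric matrices of order $N+1=2r+2$ and rank $2r$ form the smooth locus of the Pfaffian hypersurface, which has degree $r+1$ and is dual to the Grassmannian of lines $\GG(1,N)$. A projective variety contained in this locus is a family of matrices of constant rank, and the kernels form a vector bundle of rank two on it. The basic problem is to find how large such a variety can be if its degree is small.

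Planes exist for every $r$, while a general linear section of the Pfaffian gives a threefold, or a fourfold, of degree $r+1$. Threefolds of smaller degree are much harder to find. Manivel--Mezzetti \cite{MM} and Fania--Mezzetti \cite{FM} studied the planes for $r=2$ and $r=3$, where the Chern classes exclude a $\PP^3$. In general they exclude it unless $r+1$ is prime to $6$ (see \cite{W}, \cite{IL}, \cite{BFaeM}). Westwick \cite{W} gave a $\PP^3$ for $r=4$, and Boralevi--Faenzi--Mezzetti \cite{BFaeM} obtained families of them for $r=4$ and $r=6$ from instanton bundles. The question of further examples is raised in \cite{Me}. The study of the next degree was begun by Boralevi--Fania--Mezzetti \cite{BFanM}, who treated quadric surfaces for $r=2$.

The difficulty is the same for a $\PP^3$ and for a quadric threefold. The number of coefficients of the matrix is quadratic in $r$, whereas the number of equations which express the vanishing of the Pfaffian is cubic in $r$. A count of parameters therefore predicts that there are no examples for large $r$. To our knowledge, no threefolds of bounded degree were known for infinitely many values of $r$.

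In the present paper we show that, for quadric and cubic threefolds, this prediction is wrong and the Chern classes are the only obstruction. A smooth quadric threefold of constant rank exists if and only if $3$ does not divide $r+1$, and a cubic threefold exists if and only if $r+1$ is odd. More generally the minimal degree of a threefold is $\gcd(r+1,6)$ whenever this number is greater than $1$ (Theorem \ref{degree}). We then prove that the Klein quadric is the only smooth quadric fourfold. This solves the problem of the maximal dimension $q(r)$ of a smooth quadric of constant rank, in all orders (Theorem \ref{quadrics}):
\[
q(r)=\begin{cases}4&\text{if } r=1,\\ 3&\text{if } r>1 \text{ and } r\equiv 0,1 \pmod 3,\\ 2&\text{if } r\equiv 2\pmod 3.\end{cases}
\]
We do not settle the existence of a $\PP^3$ when $r+1$ is prime to $6$. In these orders we obtain both a quadric and a cubic, so the minimal degree is $1$ or $2$.

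All the threefolds come from one matrix of linear forms: the second transvectant of a binary quartic with the forms of degree $2r+1$. Its corank is at most $2$, because it is a differential operator of order two. Its Pfaffian splits into factors of degree at most $6$, because it is an invariant of the quartic. The operator and its determinant are classical. They belong to the theory of the Lam\'e equation of half-integral index, due to Brioschi, Halphen and Crawford (see Remark \ref{lame}); what is new here is their use for matrices of constant rank. Other equivariant constructions, on projective spaces, are found in \cite{Fa}, \cite{BFL} and \cite{LM}.

Section \ref{prelim} contains the numerical obstruction and Section \ref{threefolds} the construction. In Section \ref{bundles} we study the kernel bundles on the quadric (Theorem \ref{kernel}), and in Section \ref{maximal} we compute $q(r)$. Section \ref{final} returns to linear spaces and to the degenerations of Palatini scrolls considered in \cite{FM}.

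\section{Definitions and preliminary results}\label{prelim}

The field $\kk$ is algebraically closed of characteristic $0$. We fix $r\geq 1$, put $N=2r+1$, and let $V$ be a vector space of dimension $N+1$. We regard skew--symmetric matrices as alternating forms on $V$, and we denote by $h$ the hyperplane class of $\PP(\wedge^2V^*)$.

\begin{definition}
A \emph{variety of constant rank $2r$} is an irreducible closed subvariety $X\subset\PP(\wedge^2V^*)$ all of whose points are forms of rank $2r$. A \emph{smooth quadric} is a smooth hypersurface of degree two in a linear subspace.
\end{definition}

On such a variety the tautological form gives an exact sequence of vector bundles
\begin{equation}\label{four}
0\to\cK\to V\otimes\cO_X\xrightarrow{\ \phi\ }V^*\otimes\cO_X(1)\to\cK^*(1)\to 0,
\end{equation}
where $\cK$ has rank $2$. Let $\cE$ be the image of $\phi$. Then $\cE(-1)\subset V^*\otimes\cO_X$ is the annihilator of $\cK$, and $V^*$ generates $\cK^*$. The Pfaffian of the nondegenerate form induced on $\cE$ gives $\det\cK^*\simeq\det\cE\simeq\cO_X(r)$. The \emph{Gauss map} $\gamma:X\to\GG(1,N)$ sends a form to its kernel.

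The next computation is well known for $X=\PP^3$ (see \cite{W}, \cite{IL}, \cite{BFaeM}), and it is the same in general.

\begin{prop}\label{chern}
On a variety $X$ of constant rank $2r$ we have, with rational coefficients,
\begin{equation}\label{c2}
6\,c_2(\cK^*)\,h=r(2r+1)\,h^3.
\end{equation}
If $\dim X=3$, then $\gcd(r+1,6)$ divides $\deg X$.
\end{prop}

\begin{proof}
Let $a_1,a_2$ be the Chern roots of $\cK^*$ and write $c_2=a_1a_2$. The terms of degree three of the Chern characters in (\ref{four}) give
\[
\sum_i\big((a_i+h)^3+a_i^3\big)=(2r+2)h^3.
\]
Substitute $\sum a_i=rh$, $\sum a_i^2=r^2h^2-2c_2$ and $\sum a_i^3=r^3h^3-3rc_2h$. The result is $6(r+1)c_2h=r(r+1)(2r+1)h^3$, which is (\ref{c2}). If $X$ is a threefold, the degree of $c_2h\cap[X]$ is an integer, so $6$ divides $r(2r+1)\deg X$. Since $r+1$ is prime to $r(2r+1)$, the last assertion follows.
\end{proof}

\begin{facts}\label{facts}
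We recall some properties of binary forms (see for instance \cite{Ol}). Let $S^j$ be the irreducible $SL(2)$-module of forms of degree $j$ in $x,y$.
\begin{enumerate}
\item For $N$ odd, $S^N$ has a nondegenerate invariant alternating form. In the basis $f_i=x^iy^{N-i}$ it is $\langle f_i,f_j\rangle=(-1)^i\,i!\,j!$ if $i+j=N$, and $\langle f_i,f_j\rangle=0$ otherwise.
\item The ring of invariants of the quartic $G=\sum_{k=0}^4g_kx^ky^{4-k}$ is the polynomial ring in
\begin{align*}
I&=12g_0g_4-3g_1g_3+g_2^2,\\
J&=72g_0g_2g_4+9g_1g_2g_3-27g_0g_3^2-27g_1^2g_4-2g_2^3.
\end{align*}
In $\PP(S^4)=\PP^4$, the equation $I=0$ defines a smooth quadric $Q$. The equation $J=0$ defines an irreducible cubic $C$, the secant variety of the rational normal quartic curve.
\item The points of $Q$ with four distinct roots form one dense orbit, that of the equianharmonic quartics.
\item If $G$ has distinct roots, the stabilizer of $[G]$ in $SL(2)$ contains a quaternion group of order $8$, with centre $\{\pm1\}$, which permutes the four roots transitively.
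\end{enumerate}
\end{facts}

We shall also use the vanishing theorems of Kodaira and Nakano (\cite[\S 4.2]{La}) in the following form. If $Z$ is a smooth connected surface in a projective space and $t>0$, then
\begin{equation}\label{vanishing}
H^0(\cO_Z(-t))=H^1(\cO_Z(-t))=H^0(\Omega_Z(-t))=0.
\end{equation}

\section{Threefolds of skew--symmetric matrices of small degree}\label{threefolds}

In this section and in the next one we take $V=S^N$. For $G\in S^4$ and $f,g\in V$ we define
\begin{equation}\label{operator}
L_G(f)=\tfrac1{12}\big(G_{xx}f_{yy}-2G_{xy}f_{xy}+G_{yy}f_{xx}\big),\qquad
\omega_G(f,g)=\langle L_G(f),g\rangle .
\end{equation}
Up to a constant, $L_G(f)\in V$ is the second transvectant of $G$ and $f$. Hence $G\mapsto\omega_G$ is linear and $SL(2)$-equivariant.

\begin{lem}\label{corank}
The form $\omega_G$ is alternating. If $G\neq0$, its rank is $2r$ or $2r+2$.
\end{lem}

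\begin{proof}
For $G=y^4$ we have $L_G=D^2$, where $D=y\,\partial_x$ belongs to the Lie algebra of $SL(2)$. By invariance $\omega_G(f,g)=-\langle Df,Dg\rangle$, and this is alternating. The orbit of $y^4$ spans $S^4$, so every $\omega_G$ is alternating.

Now set $x=z$, $y=1$, and denote derivatives in $z$ by primes. For a form $f$ of degree $j$, Euler's formula gives
\[
f_{xx}=f'',\qquad f_{xy}=(j-1)f'-zf'',\qquad f_{yy}=j(j-1)f-2(j-1)zf'+z^2f''.
\]
We apply this to $G$ and to $f$ in (\ref{operator}). The terms in which $z$ appears explicitly cancel, and we get
\begin{equation}\label{ode}
L_G(f)=G\,f''-r\,G'f'+\frac{r(2r+1)}{6}\,G''f .
\end{equation}
If $G\ne0$, choose $z_0$ with $G(z_0)\neq0$. A polynomial solution of $L_G(f)=0$ is determined by $f(z_0)$ and $f'(z_0)$, so $\ker\omega_G=\ker L_G$ has dimension at most $2$. The rank of an alternating form is even, and the lemma follows.
\end{proof}

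In particular $G\mapsto\omega_G$ embeds $\PP(S^4)$ as a linear subspace of $\PP(\wedge^2V^*)$. We identify $Q$ and $C$ with their images.

\begin{prop}\label{factor}
Let $P(G)=\Pf(\omega_G)$.
\begin{enumerate}
\item If $3$ does not divide $r+1$, then $I$ divides $P$.
\item If $2$ does not divide $r+1$, then $J$ divides $P$.
\item If $6$ divides $r+1$, then $\lambda I^3+\mu J^2$ divides $P$ for some $(\lambda,\mu)\neq(0,0)$.
\end{enumerate}
Every irreducible closed subvariety of $\PP(S^4)$ on which $P$ vanishes has constant rank $2r$.
\end{prop}

\begin{proof}
The group $SL(2)$ acts on $V$ with determinant $1$, so $P$ is an invariant of degree $r+1$. By Facts \ref{facts} it is a linear combination of the monomials $I^aJ^b$ with $2a+3b=r+1$. In case (1) all of them have $a>0$, and in case (2) all of them have $b>0$. In case (3), $P$ is a form of positive degree in the two variables $I^3$ and $J^2$, so it has a linear factor. The last assertion follows from Lemma \ref{corank}.
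\end{proof}

We can now state the main result of this section.

\begin{thm}\label{degree}
Consider skew--symmetric matrices of order $2r+2$, and put $g=\gcd(r+1,6)$.
\begin{enumerate}
\item There is a smooth quadric threefold of constant rank $2r$ if and only if $r\not\equiv2\pmod3$.
\item There is a cubic threefold of constant rank $2r$ if and only if $r$ is even.
\item If $g>1$, the minimal degree of a threefold of constant rank $2r$ is $g$. If $g=1$, it is $1$ or $2$.
\item For every $r$, the greatest common divisor of the degrees of these threefolds is $g$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{chern} all the degrees are multiples of $g$. This shows that the conditions in (1) and (2) are necessary. They are sufficient by Proposition \ref{factor}, the threefolds being $Q$ and $C$. This also proves (3) and (4) for $g=2$ and $g=3$, and for $g=1$, where both $Q$ and $C$ have constant rank.

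If $g=6$, take an irreducible component of the sextic of Proposition \ref{factor} (3). It is a threefold of constant rank $2r$ and degree at most $6$. By Proposition \ref{chern} its degree is exactly $6$.
\end{proof}

\begin{rem}\label{lame}
Take $G=4z^3-\gamma_2z-\gamma_3$ and let $\wp$ be the corresponding Weierstrass function. The eigenvalue problem for (\ref{ode}) is Halphen's form, in the variable $z=\wp(u/2)$, of the Lam\'e equation
\[
\frac{d^2w}{du^2}=\big(\ell(\ell+1)\wp(u)+B\big)w,\qquad \ell=r+\tfrac12
\]
(see \cite[\S 23.7]{WW} and \cite{Ma}). The polynomial $P$ corresponds to the value at $B=0$ of the Brioschi--Halphen determinant, and the divisibilities in Proposition \ref{factor} reflect the classical fact that this determinant is weighted homogeneous. Our proofs do not depend on this identification.
\end{rem}

\subsection{Examples}
From (\ref{ode}) we obtain
\begin{equation}\label{entries}
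L_G(f_i)=\sum_{k=0}^4\Big(i(i-1)-rki+\frac{r(2r+1)}{6}\,k(k-1)\Big)g_k\,f_{i+k-2}.
\end{equation}
So the matrix of $\omega_G$ is concentrated on five antidiagonals, one for each coefficient of $G$.

\begin{exm}\label{eight} {\bf Matrices of order $8$.}
Let $r=3$, the case studied in \cite{FM}. Put $(a,b,c,d,e)=(2g_4,g_3,g_2,g_1,2g_0)$. In the basis $f_0/7,f_1,\dots,f_6,f_7/7$, the strictly upper triangular part of $\omega_G/720$ is
\[
\begin{pmatrix}
0&0&0&0&a&-3b&c\\
&0&0&-3a&4b&-c&-3d\\
&&2a&-b&-c&4d&e\\
&&&c&-d&-3e&0\\
&&&&2e&0&0\\
&&&&&0&0\\
&&&&&&0
\end{pmatrix}.
\]
Its Pfaffian is $(3ae-3bd+c^2)^2$. The rank is $6$ at every point of the quadric $3ae-3bd+c^2=0$, and it is $8$ elsewhere.
\end{exm}

\begin{exm}\label{solutions} {\bf The kernel in every order.}
Let $r\not\equiv2\pmod3$. The quartics $G_t=xy^3+tx^4$, $t\in\kk$, lie on $Q$, and $G_1$ is in the dense orbit. By (\ref{entries}),
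\[
L_{G_t}(f_i)=i(i-r-1)\,f_{i-1}+t\,(i-2r)(i-2r-1)\,f_{i+2}.
\]
Start from $c_0=1$ and from $c_{r+1}=1$, and define
\[
c_{i+3}=-\frac{(i-2r)(i-2r-1)}{(i+3)(i+2-r)}\,c_i .
\]
No denominator vanishes, because $3$ does not divide $r+1$. One of the two sequences stops at $i=2r$ and the other at $i=2r+1$. Therefore
\[
u_t=\sum_{k\geq0}c_{3k}\,t^kf_{3k},\qquad v_t=\sum_{k\geq0}c_{r+1+3k}\,t^kf_{r+1+3k}
\]
belong to $V$ and form a basis of $\ker\omega_{G_t}$. This gives a second proof that $P$ vanishes on $Q$.
\end{exm}

\section{The kernel bundles on the quadric threefold}\label{bundles}

We now describe the rank two bundles produced by the construction. For $r=1$ the map $\gamma$ identifies $Q$ with a hyperplane section of $\GG(1,3)$, and $\cK$ is the spinor bundle.

\begin{thm}\label{kernel}
Let $r\not\equiv2\pmod 3$, let $\cK$ be the kernel bundle of $\omega_G$ on $Q$, and put $E=\cK^*$.
\begin{enumerate}
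\item $E$ is a stable $SL(2)$-equivariant bundle with $c_1(E)=rh$ and $c_2(E)\,h=r(2r+1)/3$.
\item $H^i(E(-1))=0$ for all $i$, the bundle $E$ is $0$-regular, and $h^0(E)=(r+2)(r+3)/3$.
\item The Gauss map $\gamma:Q\to\GG(1,N)$ is an embedding, given by forms of degree $r$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that $H^0(E(-1))=0$. Otherwise this space contains an irreducible module, and we get a nonzero equivariant map $\psi:\cK\to S^j\otimes\cO_Q(-1)$. It is a family of linear maps $\psi_G:\ker\omega_G\to S^j$, regular and homogeneous of degree $-1$ in $G$ on the cone over $Q$ minus its vertex. It is nonzero on the dense orbit, hence at the quartic $G_1$ of Example \ref{solutions}.

Let $\Gamma$ be the quaternion group which fixes $[G_1]$. Its centre acts on $V$ by $\pm1$, because $N$ is odd, while it acts trivially on every representation of dimension one. So $\ker\omega_{G_1}$ is an irreducible $\Gamma$-module, and $\psi_{G_1}$ is injective. Its image is a pencil $\Lambda\subset S^j$ preserved by $\Gamma$.

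The form $w_t=\psi_{G_t}(v_t)$ depends polynomially on $t$. The substitution $\sigma:(x,y)\mapsto(sx,s^{-1}y)$ satisfies
\[
\sigma G_t=s^{-2}G_{s^6t},\qquad \sigma v_t=s\,v_{s^6t},\qquad\text{hence}\qquad \sigma w_t=s^3w_{s^6t}.
\]
So the coefficient of $t^k$ in $w_t$ is a multiple of the monomial $x^ay^{j-a}$ with $2a-j=3+6k$. It follows that the nonzero form $w_1\in\Lambda$ is divisible by $x^{(j+3)/2}$. The Jacobian of a basis of $\Lambda$ is a nonzero form of degree $2j-2$, and it is divisible by $x^{(j+1)/2}$. Since $\Gamma$ is transitive on the roots of $G_1$, it vanishes to order at least $(j+1)/2$ at each of the four roots. This gives $2j+2\leq 2j-2$, a contradiction.

Thus $H^0(E(-1))=0$. In particular the normalized bundle $E(-\lceil r/2\rceil)$ has no sections, so $E$ is stable. The Chern classes were computed in Section \ref{prelim}, and (1) is proved.

The bundles $\cO_Q(-1)$ and $\cO_Q(-2)$ have no cohomology. From (\ref{four}) twisted by $\cO_Q(-2)$ and from Serre duality we get
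\[
H^i(E(-1))\simeq H^{i+2}(\cK(-2))\simeq H^{1-i}(E(-1))^* ,
\]
so all these groups vanish. The spaces $H^0(\cK)\subset V$ and $H^0(\cE(-1))\subset V^*$ are proper submodules of irreducible modules, hence they are zero. Therefore
\[
H^3(E(-3))\simeq H^0(\cK)^*=0,\qquad H^2(E(-2))\simeq H^1(\cK(-1))^*\simeq H^0(\cE(-1))^*=0 .
\]
So $E$ is $0$-regular, and $h^0(E)=\chi(E)$. The cubic polynomial $\chi(E(t))$ has leading coefficient $2/3$ and vanishes at $t=-1$. By Serre duality it changes sign under $t\mapsto-r-3-t$. Hence
\[
\chi(E(t))=\tfrac13(t+1)(t+r+2)(2t+r+3),
\]
and (2) follows.

By (\ref{ode}), the Wronskian $W$ of a basis of $\ker\omega_G$ satisfies $GW'=rG'W$, so it is a nonzero multiple of $G^r$. The composition of $\gamma$ with the Wronskian map $\GG(1,N)\to\PP(S^{4r})$ is therefore $[G]\mapsto[G^r]$. This map is injective and has injective differential, so the same holds for $\gamma$. Finally $\gamma^*\cO(1)=\det E=\cO_Q(r)$.
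\end{proof}

\section{Quadrics of maximal dimension}\label{maximal}

We return to an arbitrary vector space $V$ of dimension $2r+2$. To complete the picture we have to construct quadric surfaces and to exclude quadric fourfolds. The surfaces are obtained by the projection method of \cite[\S 4]{FM}.

\begin{prop}\label{surfaces}
For every $r\geq2$ there is a smooth quadric surface of constant rank $2r$ in $\PP(\wedge^2V^*)$.
\end{prop}

\begin{proof}
Let $X$ be a projective variety of dimension $d$ of alternating forms of rank $2r$ on a vector space $U$. The images of these forms cover a subset of $U^*$ of dimension at most $2r+d$. If $\dim U>2r+d$, we can choose $\xi\in U^*$ outside this subset. Then $\xi$ is nonzero on the kernel of each form, so restriction to the hyperplane $\ker\xi$ preserves all the ranks.

The direct sum of $r$ copies of $e_0\wedge(a_1e_1+\dots+a_4e_4)$ is a $\PP^3$ of forms of rank $2r$ on $\kk^{5r}$. Repeated restriction gives a $\PP^3$ of forms of rank $2r$ on $\kk^{2r+3}$. Choose a smooth quadric surface $X\subset\PP^3$ and restrict once more, preserving the ranks on $X$. At the other points of $\PP^3$ the rank drops by at most $2$, so no form becomes zero. Hence $\PP^3$ remains linearly embedded, and the image of $X$ is a smooth quadric.
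\end{proof}

For fourfolds we need a characterization of the plane. It is a simple instance of Green's duality for Koszul cohomology \cite{Gr}, and we give a direct proof.

\begin{lem}\label{plane}
Let $Z\subset\PP^m$ be a smooth connected surface. If a nonzero class $\theta\in H^2(\cO_Z(-3))$ is annihilated by all linear forms, then $Z$ is a plane.
\end{lem}

\begin{proof}
Choose linear forms $l_0,l_1,l_2$ without common zeros on $Z$. Their Koszul complex splits into exact sequences
\[
0\to\cF\to\cO_Z(-1)^3\to\cO_Z\to0,\qquad 0\to\cO_Z(-3)\to\cO_Z(-2)^3\to\cF\to0 .
\]
Let $\delta_t:H^0(\cO_Z(t))\to H^1(\cF(t))\to H^2(\cO_Z(t-3))$ be the composition of the connecting maps. Since $l_i\theta=0$ for all $i$, the class $\theta$ comes from $H^1(\cF)$. As $H^1(\cO_Z(-1))=0$, it comes from $H^0(\cO_Z)=\kk$, and after rescaling $\theta=\delta_0(1)$.

For every linear form $l$ we then have $\delta_1(l)=l\theta=0$. The map $H^1(\cF(1))\to H^2(\cO_Z(-2))$ is injective, again because $H^1(\cO_Z(-1))=0$. So $l$ goes to zero in $H^1(\cF(1))$, which means that on $Z$ it is a linear combination of $l_0,l_1,l_2$. Hence $Z$ spans a plane.
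\end{proof}

\begin{prop}\label{fourfolds}
If $X$ is a smooth quadric fourfold of constant rank $2r$, then $r=1$.
\end{prop}

\begin{proof}
Let $\PP^5$ be the span of $X$. The bundle $\cK^*$ is generated by $V^*$, and $c_2(\cK^*)\neq0$ by (\ref{c2}). So the section defined by a general $\xi\in V^*$ vanishes on a nonempty smooth surface. Let $Z$ be one of its connected components. The conormal bundle of $Z$ in $X$ is $\cK|_Z$.

Along $Z$ the linear form $\xi$ annihilates $\cK$, so it is a nonzero section of $\cE(-1)|_Z$. The sequence
\[
0\to\cK(-1)|_Z\to V\otimes\cO_Z(-1)\to\cE(-1)|_Z\to0
\]
and the vanishing of $H^0(\cO_Z(-1))$ give $H^1(\cK(-1)|_Z)\neq0$. By (\ref{vanishing}) we have $H^0(\Omega_Z(-1))=0$, so the conormal sequence
\[
0\to\cK(-1)|_Z\to\Omega_X(-1)|_Z\to\Omega_Z(-1)\to0
\]
gives $H^1(\Omega_X(-1)|_Z)\neq0$.

Now consider the conormal sequence of $X$ and the Euler sequence, twisted and restricted to $Z$:
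\begin{gather}
0\to\cO_Z(-3)\to\Omega_{\PP^5}(-1)|_Z\to\Omega_X(-1)|_Z\to0,\label{conormal}\\
0\to\Omega_{\PP^5}(-1)|_Z\to\cO_Z(-2)^6\to\cO_Z(-1)\to0.\label{euler}
\end{gather}
From (\ref{euler}) and (\ref{vanishing}) we get $H^1(\Omega_{\PP^5}(-1)|_Z)=0$. Hence (\ref{conormal}) produces a nonzero class $\theta\in H^2(\cO_Z(-3))$ whose image in $H^2(\Omega_{\PP^5}(-1)|_Z)$ is zero. The composite map $\cO_Z(-3)\to\cO_Z(-2)^6$ is given by the partial derivatives of the equation of $X$, so these annihilate $\theta$. Since $X$ is a smooth quadric, they span all linear forms. By Lemma \ref{plane}, $Z$ is a plane.

Finally, adjunction gives $\cO_Z(-3)\simeq\cO_Z(-4)\otimes\det\cK^*|_Z\simeq\cO_Z(r-4)$, so $r=1$.
\end{proof}

\begin{thm}\label{quadrics}
The maximal dimension of a smooth quadric of skew--symmetric matrices of order $2r+2$ and constant rank $2r$ is $4$ if $r=1$, it is $3$ if $r>1$ and $r\equiv0,1\pmod3$, and it is $2$ if $r\equiv2\pmod3$.
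\end{thm}

\begin{proof}
For $r=1$ the whole locus of matrices of rank $2$ is the Klein quadric, of dimension $4$. Let $r>1$. A smooth quadric contains smooth quadrics of all smaller positive dimensions, so by Proposition \ref{fourfolds} the dimension is at most $3$. By Theorem \ref{degree} the value $3$ is attained exactly when $r\not\equiv2\pmod 3$. In the remaining cases the value $2$ is attained by Proposition \ref{surfaces}.
\end{proof}

\section{Linear spaces and Palatini scrolls revisited}\label{final}

\begin{rem}
Fix a smooth quadric $Q\subset\PP^4$. Up to congruence and automorphisms of $Q$, a skew--symmetric matrix of linear forms of order $2r+2$ is expected to depend on $5\binom{2r+2}{2}-(2r+2)^2-10$ parameters. The vanishing of its Pfaffian on $Q$ is expressed by
\[
h^0(\cO_Q(r+1))=\tfrac16(r+2)(r+3)(2r+5)
\]
equations. For $r\geq11$ there are more equations than parameters, and the excess grows like $r^3/3$. Nevertheless, by Theorem \ref{degree}, solutions of constant rank exist in every order allowed by the Chern classes. The analogous count for $\PP^3$ should therefore be used with caution. When $r+1$ is prime to $6$, Theorem \ref{degree} (4) also shows that no divisibility condition valid for the degrees of all threefolds can exclude a $\PP^3$. We do not know whether a $\PP^3$ exists in all these orders, or even in infinitely many of them.
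\end{rem}

\begin{rem}
A five-dimensional space of skew--symmetric matrices of order $N+1$ defines a map $\cO_{\PP^N}^5\to\Omega_{\PP^N}(2)$. For a general space its degeneracy locus is a Palatini scroll, swept out by the kernel lines over the Pfaffian threefold $Y\subset\PP^4$. In \cite[\S 5]{FM} spaces of constant rank are related to the degenerations in which $Y$ acquires a hyperplane as a component.

Suppose that $\gcd(r+1,6)>1$. By Proposition \ref{chern} no hyperplane can have constant rank $2r$, so in particular the polynomial $P$ of Proposition \ref{factor} is not zero. As in the proof of that proposition, $P$ is a product of factors $I$, $J$ and $\lambda I^3+\mu J^2$. The matrices $\omega_G$ thus give a degeneration in which $Y$ breaks completely into components of degrees $2$, $3$ and $6$, while the kernel remains a line of $\PP^N$ at every point of $Y$. For $N=7$, the case discussed in \cite{FM}, Example \ref{eight} shows that the quartic $Y$ becomes a smooth quadric counted twice.
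\end{rem}

\end{document}
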